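# Sparse optimal control of semilinear elliptic equations without monotonicity: the sharp growth condition for existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponce and Wilmet proved that $\|u-u_d\|_{L^p}+\alpha\|\mu\|_{\mathcal M}$ attains its minimum under the constraint $-\Delta u+g(u)=\mu$ when $g$ is continuous and nondecreasing with $g(0)=0$. We remove the monotonicity assumption and determine the optimal growth condition to replace it. For $u_d\in L^p$, a minimizer exists as soon as the negative part of $g(t)\operatorname{sgn}t$ is $o(|t|^{\max\{p,\,1+2p/N\}})$. No bound on the positive part is needed. For every $N\ge2$ and $p<\infty$, the statement becomes false if $o$ is replaced by $O$. For $g(t)=-(t^+)^q$, minimizers exist for all data if and only if $q<\max\{p,N/(N-2)\}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded open set. Put $N_*=N/(N-2)$, with $N_*=\infty$ if $N=2$. Let $\mathcal M$ be the space of finite signed Borel measures on $\Omega$, with total variation norm $\|\cdot\|$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. Consider

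$$Lu+g(x,u)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$

Here $g$ is a Carathéodory function and $L=-\operatorname{div}(A\nabla\,\cdot)$, with $A$ bounded, measurable and uniformly elliptic. Let $G$ be Stampacchia's Green operator for $L$. For $L=-\Delta$, $G\sigma$ is the unique distributional solution of $-\Delta u=\sigma$ in $W^{1,1}_0(\Omega)$.

A **state** is a function $u\in G(\mathcal M)$ such that $g(u):=g(\cdot,u(\cdot))\in L^1$. Its **control** is $\mu_u=Lu+g(u)$. A control may have no state or several. As in Lions [12], we therefore minimize over states:

$$J(u)=\|u-u_d\|_p+\alpha\|\mu_u\| .$$

For $L=-\Delta$ and monotone $g$, this is exactly the problem of [15].

### Previous results

Casas and Kunisch [5] proved existence for monotone $g$ with growth exponent below $N_*$. They treated stronger nonlinearities when an $L^\infty$ bound on the optimal state is available. The best general result I know is the following.

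**Theorem** (Ponce and Wilmet [15, Theorem 1]). *Let $L=-\Delta$, and let $g:\mathbb R\to\mathbb R$ be continuous and nondecreasing with $g(0)=0$. If $1\le p\le\infty$, $u_d\in L^1$, $\alpha>0$ and $J\not\equiv\infty$, then $J$ has a minimizer.*

Their proof relies on the order-preserving property of the reduced limits of Marcus and Ponce [13], a theory developed for monotone $g$.

Related work concerns different settings. Hoppe [8] treats measure controls for a quasilinear equation with a smooth control-to-state map. Amann and Quittner [1] treat nonmonotone parabolic problems. Klimsiak [11] studies solvability with measure data under a sign condition, without a control problem. Vexler [18] proves existence for $L^2$ controls when $N\le3$ and $\partial_tg$ is bounded below.

### New results

For $1\le s<\infty$, define

$$s^\sharp=\max\Big\{s,\ 1+\frac{2s}N\Big\}.$$

If $s<N_*$ then $s<s^\sharp<N_*$, and otherwise $s^\sharp=s$. We use two hypotheses.

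- **(H)** For every $k>0$, $g_k^*:=\sup_{|t|\le k}|g(\cdot,t)|\in L^1$.
- **(H$_s$)** For every $\varepsilon>0$ there is $a_\varepsilon\in L^1$ such that $g(x,t)\operatorname{sgn}t\ge-\varepsilon|t|^{s^\sharp}-a_\varepsilon(x)$ for a.e. $x$ and all $t$. For $s=\infty$ this condition is void.

**Theorem 1 (existence and compactness).** *Let $1\le s\le p\le\infty$, $u_d\in L^s$ and $\alpha>0$. Assume (H) and (H$_s$). Let $D_\pm$ be relatively closed subsets of $\Omega$, and let $\mathcal U$ be the set of states with $\operatorname{supp}\mu_u^\pm\subset D_\pm$. If $J\not\equiv\infty$ on $\mathcal U$, then $J$ attains its minimum on $\mathcal U$.*

*Moreover, every minimizing sequence has a subsequence such that, for some minimizer $u$,*

$$u_n\to u\ \text{ and }\ g(u_n)\to g(u)\ \text{ in }L^1,\qquad \mu_{u_n}\overset{*}{\rightharpoonup}\mu_u,\qquad\|\mu_{u_n}\|\to\|\mu_u\| .$$

*If $p<\infty$, then also $\|u_n-u\|_p\to0$.*

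The case $s=1$, $D_\pm=\Omega$ contains the theorem of [15]. It shows that their statement holds for every continuous $g$ with

$$\liminf_{|t|\to\infty}\frac{g(t)\operatorname{sgn}t}{|t|^{1+2/N}}\ge0 .$$

Theorem 1 covers, for example, $t^3-t$, $te^{t^2}\sin^2t$, all the nonlinearities of [18], and the sources $-|t|^{q-1}t$ with $1\le q<s^\sharp$. It also allows rough coefficients, and constraints on the location and sign of the control.

In the next two theorems, $L=-\Delta$ and $D_\pm=\Omega$.

**Theorem 2 (sharpness).** *For every $N\ge2$, every $\Omega$, every $1\le p<\infty$ and every $\varepsilon>0$, there are $g\in C^1(\mathbb R)$, $u_d\in C^\infty(\overline\Omega)$ and $\alpha>0$ such that*

$$g(t)\operatorname{sgn}t\ge-\varepsilon|t|^{p^\sharp}\quad\text{for all }t,$$

*and $J$ has no minimizer.*

Thus (H$_p$) is optimal as a growth hypothesis. A particular nonlinearity may do better, and for the Lane–Emden source we obtain the complete answer.

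**Theorem 3.** *Let $g(t)=-\lambda(t^+)^q$ with $\lambda>0$ and $1<q<\infty$, and let $1\le p\le\infty$. Then $J$ has a minimizer for every $u_d\in L^p$ and every $\alpha>0$ if and only if*

$$q<\max\{p,N_*\}.$$

*When this fails, there is a counterexample with $u_d\in C^\infty(\overline\Omega)$.*

### Standard facts

We use the following linear theory; see [17, 14].

- **(G1)** $LG\sigma=\sigma$, and $G\sigma$ is the usual $H^1_0$ solution when $\sigma\in L^\infty$. If $\sigma_n\overset{*}{\rightharpoonup}\sigma$ in $\mathcal M=C_0(\Omega)^*$, then $G\sigma_n\to G\sigma$ weakly in $W_0^{1,m}$ for $1<m<N/(N-1)$, and strongly in $L^m$ for $m<N_*$.
- **(G2)** $\|G\sigma\|_m\le C_m\|\sigma\|$ for $m<N_*$. If $N\ge3$, then $|\{|G\sigma|>t\}|\le C(\|\sigma\|/t)^{N_*}$.
- **(G3)** $\int_{\{|G\sigma|<t\}}|\nabla G\sigma|^2\le Ct\|\sigma\|$.

We also use three classical results.

- **Brezis–Lieb [3].** If $f_n\to f$ a.e. and $(f_n)$ is bounded in $L^p$, $1\le p<\infty$, then $\|f_n\|_p^p-\|f_n-f\|_p^p\to\|f\|_p^p$.
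- **Gidas–Spruck [6, 7]** (see also [16, §8]). If $q>1$ and $(N-2)q<N+2$, then $-\Delta V=V^q$ has no positive classical solution in $\mathbb R^N$, nor in a half-space with zero boundary values.
- **Keller–Osserman [9, 10].** If $c>0$, $q>1$, and $Z>0$ solves $\Delta Z=cZ^q$ in $B_1\setminus\{0\}$, then $Z(x)\le C|x|^{-2/(q-1)}$ for $|x|\le1/2$.

## 2. Lower semicontinuity of the control cost

Fix an even smooth function $\theta$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. For $k>0$, put

$$\theta_k(t)=\theta(t/k),\qquad S_k(t)=\int_0^t\theta_k,\qquad \Phi_k(t)=\max\{t,S_k(t)\}.$$

The function $\Phi_k$ is smooth and convex, with $0\le\Phi_k'\le1$. The next lemma is a variant of Kato's inequality and of the truncation estimates in [4, 15]. The point is to retain the integral in (a).

**Lemma 4.** *Let $u=G(\mu-f)$ with $\mu\in\mathcal M$ and $f\in L^1$.*

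(a) $\displaystyle\|LS_k(u)+\theta_k(u)f\|+\int(1-\theta_k(u))\operatorname{sgn}(u)\,f\le\|\mu\|$.

(b) $L\Phi_k(u)+\Phi_k'(u)f\le\mu^+$ *in the sense of distributions.*

(c) *If $f=0$ and $v=\min\{u,0\}$, then $Lv\in\mathcal M$ and $\|(Lv)^\pm\|\le\|\mu^\pm\|$.*

*Proof.* Choose bounded functions $P_j,Q_j\ge0$ converging weakly\* to $\mu^+,\mu^-$, with $\|P_j\|_1\le\|\mu^+\|$ and $\|Q_j\|_1\le\|\mu^-\|$. Choose bounded $f_j\to f$ in $L^1$. Set

$$\mu_j=P_j-Q_j,\qquad u_j=G(\mu_j-f_j),\qquad e_j=A\nabla u_j\cdot\nabla u_j\ge0 .$$

Let $\Phi$ and $h$ be smooth, with $\Phi',\Phi'',h'$ bounded and $h(0)=0$. The weak formulation gives

$$L\Phi(u_j)+\Phi'(u_j)f_j=\Phi'(u_j)\mu_j-\Phi''(u_j)e_j,\tag{1}$$

$$\int h'(u_j)e_j=\int h(u_j)(\mu_j-f_j).\tag{2}$$

By (G1), along a subsequence, $u_j\to u$ a.e. and $\Phi(u_j)\rightharpoonup\Phi(u)$ in $W^{1,m}$ for some $m>1$. Hence the left side of (1) converges to $L\Phi(u)+\Phi'(u)f$ in distributions. The total variation is lower semicontinuous under this convergence.

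(a) Take $\Phi=S_k$ and $h=(1-\theta_k)\operatorname{sgn}$, so that $h'=|\theta_k'|$. By (2), the $L^1$ norm of (1) is at most

$$\int\theta_k(u_j)|\mu_j|+\int h(u_j)(\mu_j-f_j)\le\|\mu\|-\int h(u_j)f_j .$$

Let $j\to\infty$.

(b) For $\Phi=\Phi_k$, the right side of (1) is at most $P_j$. Let $j\to\infty$.

(c) Take $f_j=0$, $\Phi(t)=\min\{t,S_\delta(t)\}$ and $h=1-\Phi'$. Then

$$L\Phi(u_j)=\big[\Phi'(u_j)P_j+h'(u_j)e_j\big]-\Phi'(u_j)Q_j .$$

The bracket is nonnegative, and by (2) its integral is at most $\int P_j$. The subtracted term lies between $0$ and $Q_j$. Let $j\to\infty$ and then $\delta\to0$. ∎

Write $b(x,t)=(g(x,t)\operatorname{sgn}t)^-$, so that $g\operatorname{sgn}t=|g|-2b$ for $t\ne0$. Lemma 4(a) with $k=1$ shows that every state satisfies

$$\|g(u)\|_1\le\|\mu_u\|+\|g_2^*\|_1+2\|b(u)\|_1 .\tag{3}$$

**Proposition 5.** *Assume (H). Let $u_n$ be states whose controls $\mu_n$ are bounded in $\mathcal M$, and suppose that $(b(u_n))$ is equi-integrable. Then there is a state $u$ such that, along a subsequence, $u_n\to u$ in $L^1$ and a.e., $Lu_n\overset{*}{\rightharpoonup}Lu$, the measures $\mu_n^\pm$ have weak\* limits $\lambda_\pm$, and*

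$$\|\mu_u\|+\lim_n\|g(u_n)-g(u)\|_1\le\lim_n\|\mu_n\|,\tag{4}$$

$$-\lambda_-\le\mu_u\le\lambda_+ .\tag{5}$$

*Proof.* By (3), $g(u_n)$ is bounded in $L^1$, so $Lu_n$ is bounded in $\mathcal M$. By (G1), we can extract a subsequence with the stated convergences and with $u\in G(\mathcal M)$. Fatou's lemma gives $g(u)\in L^1$, so $u$ is a state. We may assume that $\|\mu_n\|$ converges and that $\|g(u_n)-g(u)\|_1\to d$.

Fix $k$. We have three convergences:

- $\|g(u_n)\|_1\to\|g(u)\|_1+d$, by the Brezis–Lieb lemma;
- $\theta_k(u_n)g(u_n)\to\theta_k(u)g(u)$ in $L^1$, by (H) and dominated convergence;
- $(1-\theta_k(u_n))b(u_n)\to(1-\theta_k(u))b(u)$ in $L^1$, by Vitali's theorem.

Apply Lemma 4(a) with $f=g(u_n)$ and let $n\to\infty$. This gives

$$\|LS_k(u)+\theta_k(u)g(u)\|+d+\int(1-\theta_k(u))\big(|g(u)|-2b(u)\big)\le\lim_n\|\mu_n\| .$$

As $k\to\infty$, the integral tends to $0$, and $LS_k(u)+\theta_k(u)g(u)\to\mu_u$ in distributions. This proves (4).

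Next, $\Phi_k'(u_n)g(u_n)\ge-g_{2k}^*-b(u_n)$, and this lower bound is equi-integrable. So Fatou's lemma applies in Lemma 4(b), and yields

$$L\Phi_k(u)+\Phi_k'(u)g(u)\le\lambda_+ .$$

Letting $k\to\infty$ gives $\mu_u\le\lambda_+$. The other half of (5) follows by replacing $u_n$ with $-u_n$ and $g(x,t)$ with $-g(x,-t)$. ∎

Even for monotone $g$, inequality (4) strengthens [15, Proposition 2.2], which does not contain the second term on the left.

## 3. Proof of Theorem 1

We first check the interpolation inequality

$$\int|u|^{s^\sharp}\le C\|\sigma\|\,\|u\|_s^{2s/N}\qquad(u=G\sigma,\ 1\le s<N_*).\tag{6}$$

If $N\ge3$, then (G2) gives, for every $T>0$,

$$\int|u|^{s^\sharp}\le T^{s^\sharp-s}\|u\|_s^s+C\|\sigma\|^{N_*}T^{s^\sharp-N_*}.$$

Choose $T^{N_*-s}=\|\sigma\|^{N_*}/\|u\|_s^s$ and use $s^\sharp-s=(N_*-s)/N_*$.

If $N=2$, apply the embedding $W^{1,1}_0\subset L^2$ to $(\min\{|u|,2t\}-t)^+$. The Cauchy–Schwarz inequality and (G3) give

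$$t^2|\{|u|>2t\}|\le Ct\|\sigma\|\,|\{|u|>t\}| .$$

Multiplying by $t^{s-2}$ and integrating proves (6).

Now let $(u_n)$ be a minimizing sequence in $\mathcal U$, with controls $\mu_n$. Both $\|\mu_n\|$ and $\|u_n\|_s$ are bounded. We claim that $(b(u_n))$ is equi-integrable.

For $s=\infty$ this follows from (H). For $s<\infty$, we have $\int|u_n|^{s^\sharp}\le C(1+\|Lu_n\|)$. This is (6) if $s<N_*$, and is trivial otherwise. Hence (3) and (H$_s$) give

$$\|Lu_n\|\le C_\varepsilon+2\varepsilon\int|u_n|^{s^\sharp}\le C_\varepsilon+2C\varepsilon(1+\|Lu_n\|).$$

Taking $\varepsilon$ small shows that $\|Lu_n\|$ and $\int|u_n|^{s^\sharp}$ are bounded. Since $b(u_n)\le\varepsilon|u_n|^{s^\sharp}+|a_\varepsilon|$ for every $\varepsilon>0$, the claim follows.

Let $u$ be given by Proposition 5. By (5), $\mu_u^\pm\le\lambda_\pm$. The measures $\lambda_\pm$ are supported in $D_\pm$, so $u\in\mathcal U$. Convergence a.e. gives $\|u-u_d\|_p\le\liminf\|u_n-u_d\|_p$, also when $p=\infty$. Together with (4), this gives

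$$J(u)+\alpha\lim_n\|g(u_n)-g(u)\|_1\le\inf_{\mathcal U}J .$$

So $u$ is a minimizer, $g(u_n)\to g(u)$ in $L^1$, and each of the two terms of $J(u_n)$ converges to the corresponding term of $J(u)$. It follows that $\mu_n=Lu_n+g(u_n)\overset{*}{\rightharpoonup}\mu_u$. If $p<\infty$, the Brezis–Lieb lemma applied to $u_n-u_d$ gives $\|u_n-u\|_p\to0$. ∎

## 4. Proof of Theorem 3

From now on $L=-\Delta$, and $\omega$ denotes the area of the unit sphere. Multiplying $u$ and $u_d$ by $\lambda^{1/(q-1)}$ reduces the problem to $\lambda=1$. Put $a=2/(q-1)$, so that $q<N_*$ if and only if $a>N-2$.

### 4.1. Existence

The state $0$ has finite cost. If $q<p$, Theorem 1 applies with $s=p$.

Let $q<N_*$. It suffices to prove the following claim: *if $u_n$ are states with bounded controls $\mu_n$, then $f_n=(u_n^+)^q$ is bounded in $L^1$.* Indeed, (G2) then bounds $u_n$ in $L^m$ for some $m>q$. So $b(u_n)=f_n$ is equi-integrable, and the last paragraph of Section 3 applies.

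We use the rescaling method of [7]; see [2] for related estimates with measure data. Suppose that $\|f_n\|_1\to\infty$ along a subsequence, and extend all functions by zero outside $\Omega$. By continuity there are $\rho_n>0$ and $x_n\in\mathbb R^N$ such that

$$\rho_n^{a+2-N}\max_x\int_{B_{\rho_n}(x)}f_n=\rho_n^{a+2-N}\int_{B_{\rho_n}(x_n)}f_n=1 .$$

Covering $\Omega$ by $C(1+\rho_n^{-N})$ balls of radius $\rho_n$ shows that $\rho_n\to0$. Along a subsequence, $\Omega_n=(\Omega-x_n)/\rho_n$ converges locally to a set $\Omega_\infty$, which is $\mathbb R^N$ or a half-space. Define

$$V_n(y)=\rho_n^a(Gf_n)(x_n+\rho_ny),\qquad W_n(y)=\rho_n^a(G\mu_n)(x_n+\rho_ny),$$

and $F_n=((V_n+W_n)^+)^q$. Then $-\Delta V_n=F_n$ in $\Omega_n$. Also $\int_{B_1(y)}F_n\le1$ for every $y$, with equality at $y=0$.

Fix $m$ with $\max\{q,N/a\}<m<N_*$. By (G2),

$$\|W_n\|_{L^m(\mathbb R^N)}\le C\rho_n^{a-N/m}\to0 .$$

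Since $0\le V_n\le F_n^{1/q}+|W_n|$, the sequence $V_n$ is bounded in $L^1_{\rm loc}(\mathbb R^N)$.

We have $-\Delta V_n\le F_n$ in all of $\mathbb R^N$. For smooth nonnegative data this follows from the sign of the normal derivative, and the general case follows by approximation. Testing the nonnegative measure $F_n+\Delta V_n$ with cutoff functions shows that $\Delta V_n$ has locally bounded mass. By interior estimates, $V_n$ is bounded in $W^{1,\ell}_{\rm loc}(\mathbb R^N)$ for $\ell<N/(N-1)$.

A subsequence therefore converges in $L^m_{\rm loc}$ to some $V\in W^{1,1}_{\rm loc}(\mathbb R^N)$ satisfying

$$V\ge0,\qquad V=0\text{ outside }\Omega_\infty,\qquad-\Delta V=V^q\text{ in }\Omega_\infty,\qquad\int_{B_1}V^q=1 .$$

In the half-space case, $V$ has zero trace, so its odd reflection solves $-\Delta V=|V|^{q-1}V$ in $\mathbb R^N$. Since $m>q$ and $m>N(q-1)/2$, the usual $L^m$ bootstrap shows in both cases that $V$ is a classical solution. By the strong maximum principle it is positive in $\Omega_\infty$. This contradicts the Gidas–Spruck theorem and proves the claim.

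### 4.2. Replacing the positive control by spikes

Assume now that $q\ge\max\{p,N_*\}$. In particular $N\ge3$ and $p<\infty$. We show that the source term can do the work of the positive part of the control. The building block imitates the singular radial solutions of the Lane–Emden equation, and the iteration is in the style of convex integration.

**Lemma 6.** *There is $c_0=c_0(N,q)>0$ with the following property. Given $H>0$, for all sufficiently small $h>0$ and every constant $\nu\in[0,H]$, there is a radial function $0\le z\in W^{1,1}_0(B_h)$ such that $\sigma=-\Delta z\in L^1(B_h)$ and*

$$\int\sigma=\nu|B_h|,\qquad z^q\le\sigma,\qquad\int z^q\ge c_0\nu|B_h| .$$

*Proof.* We may assume $\nu>0$. Put $\beta=(N-2)q-N\ge0$, $M_0=\nu|B_h|$ and $c=\omega(2/(a\omega))^q$. For $0<\rho\le h$, define

$$M(\rho)^{1-q}=M_0^{1-q}+c(q-1)\int_\rho^ht^{-1-\beta}\,dt,\qquad z(\rho)=\frac1\omega\int_\rho^hM(t)t^{1-N}\,dt .$$

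Then $M'=c\rho^{-1-\beta}M^q$, $M(h)=M_0$ and $M(0+)=0$. So $-\Delta z$ has no atom at the origin, has total mass $M_0$, and equals

$$\sigma=\frac{M'}{\omega\rho^{N-1}}=\frac c\omega\big(M\rho^{2-N}\big)^q .$$

Using $\rho^{-\beta}=h^{-\beta}+\beta\int_\rho^ht^{-1-\beta}dt$, we obtain

$$\frac{\rho M'}M=c\rho^{-\beta}M^{q-1}\le ch^{-\beta}M_0^{q-1}+\frac\beta{q-1}\le CH^{q-1}h^{2q}+N-2-a .$$

For small $h$ this is at most $N-2-a/2$. Hence $M(t)\le M(\rho)(t/\rho)^{N-2-a/2}$ for $t\ge\rho$. It follows that $z\le\frac2{a\omega}M\rho^{2-N}$, which is the inequality $z^q\le\sigma$.

For $\rho\le h/2$, integrating over $[\rho,2\rho]$ gives $z\ge c_NM\rho^{2-N}$. So $z^q\ge c'\sigma$ on $B_{h/2}$, with $c'=c'(N,q)>0$. Finally, $\int_{B_{h/2}}\sigma=M(h/2)\ge2^{2-N}M_0$. ∎

Let $u_d\in L^p$. Put $\chi=1$ if $q=p$ and $\chi=0$ if $q>p$, and define

$$\widehat J(u)=\big(\|u-u_d\|_p^p+\chi\|\mu_u^+\|\big)^{1/p}+\alpha\|\mu_u^-\| .$$

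**Lemma 7.** *Let $u\in L^q$ be a state such that $\mu_u\in L^1$ or $u\le0$. Then $\inf J\le\widehat J(u)$.*

*Proof.* **One step.** Suppose that $\mu=\mu_u\in L^1$ and $\mu^+\neq0$. Choose $H$ so that $\nu=\min\{\mu^+,H\}$ satisfies $\|\nu\|_1\ge\|\mu^+\|/2$.

Consider the cubes of a grid of side $2h$ whose closures lie in $\Omega$. Let $\bar\nu_h$ be the average of $\nu$ on each such cube, and zero elsewhere. Then $\bar\nu_h\to\nu$ in $L^1$. Let $\nu_h$ be the restriction of $\bar\nu_h$ to the inscribed balls $B_h(x_i)$.

On each of these balls, let $z_h,\sigma_h$ be given by Lemma 6 for the constant value of $\nu_h$ there, and let

$$e_h=\nu_h\,\frac{h^2-|x-x_i|^2}{2N}.$$

Extend these functions by zero. The normal derivatives of $z_h$ and $e_h$ agree on each sphere, so $-\Delta(z_h-e_h)=\sigma_h-\nu_h$ in $\Omega$. Thus $u_h=u+z_h-e_h$ is a state in $L^q$ with control in $L^1$.

We have $\|e_h\|_\infty\to0$, $\|z_h\|_1\le h^2\|\sigma_h\|_1/(2N)\to0$, and $\int z_h^q\le\|\mu^+\|$. Along a sequence $h\to0$,

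$$\int z_h^q\to\xi\ge2c_1\|\mu^+\|,\qquad\text{where }c_1=2^{-N-2}|B_1|c_0 .$$

Moreover $z_h\rightharpoonup0$ in $L^q$ and $z_h^{q-1}\rightharpoonup0$ in $L^{q/(q-1)}$. For $x\in\mathbb R$ and $y\ge0$,

$$\big|((x+y)^+)^q-(x^+)^q-y^q\big|\le C\big(|x|^{q-1}y+|x|y^{q-1}\big).$$

Therefore $(u_h^+)^q=(u^+)^q+z_h^q+o(1)$ in $L^1$. It follows that

$$\mu_{u_h}=\big[(\mu^+-\nu)+(\bar\nu_h-\nu_h)+(\sigma_h-z_h^q)\big]-\mu^-+o(1)\quad\text{in }L^1 .$$

The bracket is nonnegative, and its integral tends to $\|\mu^+\|-\xi$. Hence

$$\limsup\|\mu_{u_h}^+\|\le\|\mu^+\|-\xi,\qquad\limsup\|\mu_{u_h}^-\|\le\|\mu^-\| .$$

Also $\|u_h-u_d\|_p^p\to\|u-u_d\|_p^p+\chi\xi$. This follows by interpolation if $p<q$, and from the Brezis–Lieb lemma if $p=q$. Consequently, for every $\delta>0$, some $u_h$ satisfies

$$\widehat J(u_h)\le\widehat J(u)+\delta,\qquad\|\mu_{u_h}^+\|\le(1-c_1)\|\mu^+\| .$$

**Iteration.** Repeat this step with errors $2^{-j}\delta$, stopping if the positive part of the control vanishes. Every state $v$ satisfies $J(v)\le\widehat J(v)+\alpha\|\mu_v^+\|$. So $\inf J\le\widehat J(u)+\delta$, and $\delta$ is arbitrary.

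**Nonpositive states.** If $u\le0$, then $\mu_u=-\Delta u$. Let $R_j=j(j-\Delta)^{-1}$, with Dirichlet conditions. This operator preserves positivity and does not increase the mass of a nonnegative measure. The states $R_ju\le0$ converge to $u$ in $L^q$. Their controls $R_j\mu_u$ belong to $L^1$ and satisfy $\|(R_j\mu_u)^\pm\|\le\|\mu_u^\pm\|$. Apply the first case and let $j\to\infty$. ∎

### 4.3. Nonexistence when $q>p$ and $q\ge N_*$

Let $u_d=\delta\,G1$, with $\delta>0$ so small that $\mu_{u_d}=\delta-u_d^q>0$. By Lemma 7, $\inf J=0$ for every $\alpha>0$. But $J(u)=0$ would force both $u=u_d$ and $\mu_u=0$, which is impossible.

### 4.4. Nonexistence when $q=p\ge N_*$

For every state $v\le0$ in $L^p$,

$$\inf J\le\big(\|v-u_d\|_p^p+\xi\big)^{1/p}+\alpha\big(\|\mu_v\|-\xi\big)\qquad\text{for }0\le\xi\le\|\mu_v^+\| .\tag{7}$$

Indeed, the right side is concave in $\xi$, and its values at the endpoints are $J(v)$ and $\widehat J(v)$.

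Choose $\phi\in C^\infty(\overline\Omega)$ that is negative in $\Omega$, zero on $\partial\Omega$, and not subharmonic. Its $L^p$ distance $d$ from the closed cone $\{v\in L^p:\Delta v\ge0\}$ is positive. Fix $\alpha>0$ with $\alpha\|\Delta\phi\|_1<d$. Let $u_d=\Lambda\phi$ with $\Lambda>0$, and suppose that $u$ is a minimizer, with control $\mu$.

*First, $u\le0$.* Otherwise $\xi_0=\int(u^+)^p>0$. Put $v=\min\{u,0\}$. Since $-\Delta u=\mu+(u^+)^p$, Lemma 4(c) gives

$$\|\mu_v^+\|\le\|\mu^+\|+\xi_0,\qquad\|\mu_v^-\|\le\|\mu^-\| .$$

On $\{u>0\}$ we have $|u-u_d|^p>u^p+|u_d|^p$, because $u_d<0$ and $p>1$. Thus

$$\|v-u_d\|_p^p+\xi_0<\|u-u_d\|_p^p .$$

Now (7) with $\xi=\min\{\xi_0,\|\mu_v^+\|\}$ gives $\inf J<J(u)$, a contradiction.

*Second, $\|\mu^+\|\le\alpha^{-p/(p-1)}$.* Indeed, (7) with $v=u$ and $\xi=\|\mu^+\|$ gives $\alpha\xi\le\xi^{1/p}$.

These two facts and the inequality $J(u)\le J(u_d)$ yield

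$$-\Delta(u/\Lambda)\le\mu^+/\Lambda,\qquad\|\mu^+/\Lambda\|\le\alpha^{-p/(p-1)}/\Lambda,\qquad\|u/\Lambda-\phi\|_p\le\alpha\|\Delta\phi\|_1 .$$

Suppose minimizers existed for a sequence $\Lambda\to\infty$. A weak $L^p$ limit of $u/\Lambda$ would then be subharmonic and at distance less than $d$ from $\phi$. This is impossible, so there is no minimizer for large $\Lambda$. Theorem 3 is proved. ∎

## 5. Proof of Theorem 2

If $p\ge N_*$, take $g(t)=-\varepsilon(t^+)^p$ and apply Theorem 3.

Assume from now on that $p<N_*$. Put $r=p^\sharp=1+2p/N$, and fix $m$ with $p<r<m<N_*$. We build $g$ from infinitely many layers. Each layer allows an expensive Dirac control to be replaced by a peak of bounded $L^p$ norm. We tune the layers so that each is slightly more profitable than the previous one.

Write $J_\gamma$ for the cost with nonlinearity $\gamma$, and put $I(\gamma)=\inf J_\gamma$. Let

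$$\mathcal G=\{\gamma\in C_c^\infty(0,\infty):\ \gamma(t)\ge-\varepsilon t^r\},$$

with each $\gamma$ extended by zero to $\mathbb R$. All $\gamma\in\mathcal G$ have the same states, so

$$|I(\gamma)-I(\tilde\gamma)|\le\alpha|\Omega|\,\|\gamma-\tilde\gamma\|_\infty .\tag{8}$$

### 5.1. Removing high layers

**Lemma 8.** *Let $\gamma\in\mathcal G$ vanish on $[\ell,\infty)$. Let $g$ be continuous, with $g=\gamma$ on $(-\infty,2\ell]$ and $g(t)\ge-\varepsilon t^r$ for $t\ge0$. If $u$ is a state for $g$, then $S_\ell(u)$ is a bounded state for $\gamma$, and*

$$J_\gamma(S_\ell(u))\le J_g(u)+\ell^{1-m/p}\|u\|_m^{m/p}+\alpha\varepsilon\,\ell^{r-m}\|u\|_m^m .$$

*Proof.* We have $\gamma(S_\ell(t))=\theta_\ell(t)g(t)$ for all $t$. So Lemma 4(a) gives

$$\|-\Delta S_\ell(u)+\gamma(S_\ell(u))\|\le\|-\Delta u+g(u)\|+\varepsilon\int_{\{u>\ell\}}u^r .$$

Also $|u-S_\ell(u)|\le|u|\mathbf 1_{\{|u|>\ell\}}$. It remains to use $|u|^j\le\ell^{j-m}|u|^m$ on $\{|u|>\ell\}$ for $j=p$ and $j=r$. ∎

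### 5.2. Choice of the data

By (G2), fix $\alpha$ such that $\|G\sigma\|_p\le\alpha\|\sigma\|$ for all $\sigma$. Then $I(0)\ge\|u_d\|_p$ for any target $u_d$. Define $\kappa$ and $K$ by

$$\kappa^{2p/N}=2^{r+N}N/\varepsilon,\qquad K=2^{N-1}\kappa|B_1|^{1/p}.$$

Assume that $0\in\Omega$, and let $E$ be the fundamental solution of $-\Delta$. Call $w$ a **guide** if $w=G(\Lambda\delta_0+\eta)$ for some $\Lambda>0$ and $\eta\in L^\infty$, and $w-\Lambda E$ is constant near $0$. Its cost, with the Dirac mass not counted, is

$$e_\gamma(w)=\|w-u_d\|_p+\alpha\|\eta+\gamma(w)\|_1 .$$

Write $G\delta_0=E-H$ with $H$ harmonic, and choose $\Lambda$ with $\Lambda\|G\delta_0\|_p>K+5$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ near $0$. For small $\delta$, the function

$$w_0=\Lambda\big(G\delta_0+\zeta(\cdot/\delta)(H-H(0))\big)$$

is a guide with $\|\eta\|_1=O(\delta^{N-1})$. It tends to $\Lambda G\delta_0$ in $L^p$ as $\delta\to0$. Fix $\delta$ small, and then fix $u_d\in C_c^\infty(\Omega)$ close to $w_0$ in $L^p$. We obtain

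$$e_0(w_0)<1,\qquad I(0)>K+4 .\tag{9}$$

### 5.3. Adding one layer

**Lemma 9.** *Let $\gamma\in\mathcal G$, and let $w$ be a guide with $e_\gamma(w)<1$. Let $K+3<c<I(\gamma)$ and $\ell>0$. Then there are $\tilde\gamma\in\mathcal G$ and a guide $\tilde w$ such that*

$$\tilde\gamma=\gamma\ \text{ on }(-\infty,\ell],\qquad I(\tilde\gamma)=c,\qquad e_{\tilde\gamma}(\tilde w)<1 .$$

*Proof.* Let $\Lambda,\eta$ be the data of $w$. We identify radial functions with their profiles.

**Step 1: two radial solutions.** Choose $a$ with $N-2<a<N/r$. Put $q=1+2/a$ and $c_a=a(a+2-N)>0$, and choose $\tau>0$ with $\alpha\tau\Lambda\le1$. The equation

$$Z''+\frac{N-1}yZ'=c_aZ^q$$

has the solution $Z_0(y)=y^{-a}$. Let $Z_1$ be the solution with $Z_1(1)=1$ and $Z_1'(1)=-a(1+\tau)$, continued to the left on its maximal interval $(y_*,1]$. As $y$ decreases, $-y^{N-1}Z_1'$ increases. So $Z_1$ and $|Z_1'|$ increase too.

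We claim that $y_*>0$. The function $Y(t)=e^{-at}Z_1(e^{-t})$ satisfies

$$Y''+(2a+2-N)Y'=c_a(Y^q-Y),\qquad Y(0)=1,\quad Y'(0)=a\tau>0 .$$

At a first zero of $Y'$ we would have $Y''>0$, so $Y'$ stays positive. Suppose $y_*=0$. Then $Y$ is bounded, by the Keller–Osserman estimate. The right side of the equation is bounded below by a positive constant for $t\ge1$. Integrating gives $Y'\to\infty$, a contradiction.

Thus $Z_1\to\infty$ and $|Z_1'|\to\infty$ as $y\downarrow y_*>0$. For every small $\delta>0$ we have $Z_1(y)\le Z_1(y+\delta)+\delta|Z_1'(y)|$. Therefore

$$Z_1(y)/|Z_1'(y)|\to0\qquad\text{as }y\downarrow y_* .\tag{10}$$

**Step 2: rescaling.** Let $\rho>0$ be small. All limits below are taken as $\rho\to0$. Let $t_0$ be the value of $w$ on $\partial B_\rho$, so that $t_0\to\infty$. For small $\rho$ we have $\eta=0$ and $w>t_0$ in $B_\rho$, and $w<t_0$ outside $\overline B_\rho$. We may also assume that $t_0>\max\{\ell,2\}$ and that $\gamma$ vanishes on $[t_0/2,\infty)$.

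Put $M=\Lambda\rho^{2-N}/(a\omega)$. Since $N/r>N-2$,

$$(t_0+M)\rho^{N/r}\to0,\qquad\text{and hence}\qquad(t_0+M)\rho^{N/p}\to0 .\tag{11}$$

For $i=0,1$, define

$$U_i(x)=t_0+M\big(Z_i(|x|/\rho)-1\big).$$

Both functions solve $\Delta U_i=h(U_i)$, where

$$h(t)=c_aM\rho^{-2}\Big(1+\frac{t-t_0}M\Big)^q .$$

Both equal $w$ on $\partial B_\rho$. The fluxes of $-\nabla w$, $-\nabla U_0$ and $-\nabla U_1$ through this sphere are $\Lambda$, $\Lambda$ and $(1+\tau)\Lambda$, respectively.

By (11) and the intermediate value theorem, there is $y_\rho\in(y_*,1)$ such that

$$R=\rho y_\rho\quad\text{and}\quad T=R|U_1'(R)|=My_\rho|Z_1'(y_\rho)|\quad\text{satisfy}\quad TR^{N/p}=\kappa .$$

By (11), $|Z_1'(y_\rho)|\to\infty$, so $y_\rho\to y_*$. Put $t_1=U_1(R)$. From (10), (11) and $R\ge y_*\rho$, we get

$$t_1\rho^{N/p}\to0 .\tag{12}$$

**Step 3: a state without the Dirac mass.** Let $v=w$ outside $B_\rho$, and $v=U_1$ for $R\le|x|\le\rho$. Extend $v$ continuously and radially to $B_R$ by

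$$-v'(|x|)=\begin{cases}(T/R)\,(R/|x|)^{N-1},&R/2\le|x|\le R,\\[2pt]2^NT|x|/R^2,&|x|\le R/2.\end{cases}$$

Then $v$ is $C^1$ in $B_\rho$ and harmonic for $R/2<|x|<R$. In $B_{R/2}$, the choice of $\kappa$ gives

$$-\Delta v=2^NNT/R^2=\varepsilon(T/2)^r .$$

Put $t_2=v(R/2)$ and $t_3=v(0)$. Then $t_1+T/2\le t_2<t_3\le t_1+2^{N-1}T$. Define

$$h_0=h\,\mathbf 1_{(t_0,t_1)},\qquad f_0=\varepsilon(T/2)^r\,\mathbf 1_{(t_2,t_3)} .$$

We have $f_0(t)\le\varepsilon t^r$ for $t\ge0$. The measure $-\Delta v+h_0(v)-f_0(v)-\eta$ comes only from the jump of the normal derivative on $\partial B_\rho$. Thus

$$\|-\Delta v+h_0(v)-f_0(v)-\eta\|=\tau\Lambda .\tag{13}$$

In $B_\rho$ we have $0\le v\le t_1+2^{N-1}T\,\mathbf 1_{B_R}$. By (12),

$$\|v-w\|_p\le K+o(1).\tag{14}$$

**Step 4: the new guide.** Define $R_0\in(0,\rho)$ by $U_0(R_0)=t_1$. Let $\tilde w=w$ outside $B_\rho$, and $\tilde w=U_0$ for $R_0\le|x|\le\rho$. In $B_{R_0}$, let $\tilde w=\tilde\Lambda E+\text{const}$, with the constants chosen so that the junction is $C^1$. Then $\tilde w$ is a guide, with

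$$-\Delta\tilde w=\tilde\Lambda\delta_0+\eta-h_0(\tilde w).\tag{15}$$

The flux of $-\nabla U_0$ increases towards the origin, so $t_0\le\tilde w\le U_0$ in $B_\rho$. Since $ar<N$, (11) gives

$$\|\tilde w\|_{L^r(B_\rho)}\le C(t_0+M)\rho^{N/r}\to0 .$$

Consequently,

$$\|\tilde w-w\|_p\to0,\qquad\|f_0(\tilde w)\|_1\to0 .\tag{16}$$

**Step 5: tuning the layer.** By dominated convergence, choose $h_1\in C_c^\infty(t_0,t_1)$ and $f_1\in C_c^\infty(t_2,t_3)$ with $0\le h_1\le h_0$, $0\le f_1\le f_0$ and

$$\|(h_0-h_1)(v)\|_1+\|(h_0-h_1)(\tilde w)\|_1+\|(f_0-f_1)(v)\|_1\le\rho .$$

For $0\le\vartheta\le1$, put $\Gamma_\vartheta=\gamma+h_1-\vartheta f_1$. The three supports are disjoint, so $\Gamma_\vartheta\in\mathcal G$. Also $\Gamma_\vartheta=\gamma$ on $(-\infty,t_0]$.

Note that $\gamma(v)=\gamma(\tilde w)=\gamma(w)$. For small $\rho$, (15) and (16) give

$$\sup_\vartheta e_{\Gamma_\vartheta}(\tilde w)\le e_\gamma(w)+o(1)<1 .$$

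Similarly, (13) and (14) give

$$I(\Gamma_1)\le J_{\Gamma_1}(v)\le e_\gamma(w)+K+\alpha\tau\Lambda+o(1)<K+3<c .$$

It remains to show that $I(\Gamma_0)>c$ for small $\rho$. Let $u$ be any state with $J_{\Gamma_0}(u)\le I(\gamma)$. Since $h_1\ge0$ and $t_0>2$, estimate (3) bounds $\|\Delta u\|$ independently of $u$ and $\rho$. By (G2), the same holds for $\|u\|_m$. Lemma 8 at level $t_0/2$ then gives $I(\gamma)\le J_{\Gamma_0}(u)+o(1)$, uniformly in such $u$. Hence $I(\Gamma_0)\ge I(\gamma)-o(1)>c$.

Fix $\rho$ small. By (8), there is $\vartheta\in(0,1)$ with $I(\Gamma_\vartheta)=c$. Take $\tilde\gamma=\Gamma_\vartheta$. ∎

### 5.4. Conclusion

Starting from (9), we apply Lemma 9 repeatedly to obtain $\gamma_k\in\mathcal G$ and guides $w_k$, for $k\ge1$, with

$$I(\gamma_k)=K+3+\frac1k,\qquad e_{\gamma_k}(w_k)<1 .$$

The levels are chosen as follows. Once $\gamma_k$ is constructed, Lemma 8 with $g=\gamma_k$ provides a *bounded* state $v_k$ with $J_{\gamma_k}(v_k)\le K+3+2/k$. With $\ell_0=0$, choose

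$$\ell_k\ge\max\{2^k,\ \ell_{k-1},\ \|v_k\|_\infty\}$$

such that $\gamma_k$ vanishes on $[\ell_k,\infty)$. In the next application of Lemma 9, require that $\gamma_{k+1}=\gamma_k$ on $(-\infty,2\ell_k]$.

The limit $g=\lim\gamma_k$ equals $\gamma_k$ on $(-\infty,2\ell_k]$ for every $k$. So $g$ is smooth, vanishes on $(-\infty,0]$, and satisfies $g(t)\ge-\varepsilon t^r$ for $t\ge0$. Since $J_g(v_k)=J_{\gamma_k}(v_k)$,

$$\inf J_g\le K+3 .$$

Now let $u$ be any state for $g$. By (G2), $u\in L^m$. Put $\delta=\min\{m/p-1,\ m-r\}>0$. Lemma 8 at level $\ell_k$ gives

$$K+3+\frac1k=I(\gamma_k)\le J_g(u)+C(u)\,2^{-\delta k}\qquad\text{for all }k .$$

Taking $k$ large shows that $J_g(u)>K+3$. So the infimum of $J_g$ is not attained. ∎
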